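\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\Sph{\mathbb{S}}
\newcommand\olM{\overline{M}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\diag{\operatorname{diag}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
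\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The resolvent on asymptotically symmetric spaces]
{Analytic continuation of the resolvent on asymptotically symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzeo and Vasy continued the Green function of $\SL(3)/\SO(3)$, and the resolvent on $\SO(3)$-invariant functions, across the spectrum. We show that their theorem holds, on the same Riemann surface, for every $K$-invariant metric on a symmetric space $G/K$ of any rank which is smooth at infinity and symmetric to leading order there. It holds on every $K$-type, and no analyticity is assumed. We also show that the restriction on $K$-types cannot be removed: on $\SL(3)/\SO(3)$ there are such metrics whose full resolvent has a natural boundary. Thus the analogue of the Mazzeo--Melrose theorem is false in higher rank.
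\end{abstract}

\maketitle

\section{Introduction}

The meromorphic continuation of the resolvent on hyperbolic space is a stable phenomenon. By the theorem of Mazzeo and Melrose \cite{MM}, completed by Guillarmou \cite{Gu}, it persists, off a discrete set, for every metric which is smooth up to the boundary at infinity and hyperbolic to leading order. Mazzeo and Vasy set out to build a similar theory for symmetric spaces of higher rank and their geometric perturbations. In \cite{MV} they continued the Green function of $\SL(3)/\SO(3)$ through any angle less than $\pi$ in the spectral parameter. They treated all symmetric spaces in \cite{MV2}. Strohmaier \cite{St} showed that there are no poles in this region and continued around the bottom of the spectrum, and Hilgert, Pasquale and Przebinda \cite{HPP,HPP2,HPP3} crossed the limiting ray for a number of spaces of rank two. All of this concerns the exact symmetric metric. For perturbations in higher rank we know only of the work \cite{MV0} on exact products of conformally compact spaces, and of the remarks in \cite{St} on compactly supported or very rapidly decaying potentials. Our purpose is to find out how much of \cite{MV} survives for perturbations of Mazzeo--Melrose type.

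Let $M=G/K$ be a symmetric space of noncompact type and rank $n$, with base point $o$, invariant metric $g_0$, and Laplacian $\Delta\geq0$ with spectrum $[\lambda_0,\infty)$. It has a compactification $\olM$ as a manifold with corners, with boundary defining functions $x_j=e^{-\alpha_j}$, where the $\alpha_j$ are the simple roots. Let $x=x_1\cdots x_n$, let $d$ be the distance from $o$, and let $\kappa>0$ be the largest number with $x\le e^{-\kappa d}$. A Riemannian metric $g$ and a real potential $q$ form a \emph{perturbation of order} $m\in\{1,2,\dots,\infty\}$ if $g-g_0$, measured in $g_0$-orthonormal frames, and $q$ are smooth up to the boundary and $O(x^m)$; see Definition~\ref{def:adm}. Put
\[
R(z)=(\Delta_g+q-\lambda_0-z^2)^{-1},\qquad \im z<0.
\]
In the variable $z$, the Riemann surface of \cite{MV} is $S=\CC\setminus i[0,\infty)$. A subscript $\tau$ denotes the isotypic component of an irreducible representation $\tau$ of $K$.

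Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ have any rank, and let $(g,q)$ be a $K$-invariant perturbation of order $1$. For every $\tau$, the resolvent $R(z):L^2_c(M)_\tau\to H^2_{\mathrm{loc}}(M)_\tau$ continues meromorphically to $S$, with poles of finite rank. The Green function $R(z)\delta_o$ continues meromorphically to $S$ as a distribution.
\end{thm}

The theorem of \cite{MV} is the case $M=\SL(3)/\SO(3)$, $g=g_0$, $q=0$, $\tau$ trivial. One would like to erase $K$ from the statement, as one can on hyperbolic space. Analytic Fredholm theory does this near the spectrum.

\begin{thm}\label{thm:strip}
For any perturbation of order $m$, invariant or not, $R(z):L^2_c\to H^2_{\mathrm{loc}}$ continues meromorphically to $S\cap\{\im z<m\kappa/2\}$, with poles of finite rank.
\end{thm}

On the whole of $S$, however, it cannot be done for any finite $m$.

\begin{thm}\label{thm:fail}
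Let $M=\SL(3)/\SO(3)$ with the Killing metric, so that $\kappa=1/2$, and let $1\le m<\infty$. There is a real $K$-invariant $f\in x^mC^\infty(\olM)$ such that the following holds for $g=e^{tf}g_0$, $q=0$, and all $t\in\RR$ outside a meagre set. The family $R(z):C_c^\infty\to\mathcal D'$ has no meromorphic continuation to any connected open subset of $S$ which contains the lower half plane and a point with $\im z>\frac m2+\frac34$.
\end{thm}

For these metrics the resolvent continues to $S$ on each $K$-type, but the poles of the different $K$-types accumulate and block every path to large $\im z$. It also follows that the invariance of $g$ in Theorem~\ref{thm:main} is needed even for the statement about $R(z)\delta_o$; see Remark~\ref{rem:green}. We do not determine the exact depth at which continuation can first fail, which lies between $\frac m4$ and $\frac m2+\frac34$.

The idea of the proof of Theorem~\ref{thm:main} is visible for $D_r^2+V$ on a half line, with $V$ a smooth function of $e^{-r}$. The continued resolvent can be expressed through the $L^2$ resolvent and the reflection coefficient, whose first approximation is essentially $\int V(r)e^{-2izr}dr$. Replace $V$, for $r>T$, by its Taylor polynomial of degree $N$ in $e^{-r}$. The contour can then be rotated beyond $T$, at the cost of a factor $e^{CT}$, with $C$ depending on $z$ but not on $N$. Consecutive approximations differ by $O(e^{-NT})$, so the continued coefficients converge if $N>C$. On $M$ there are two further difficulties: the walls of the Weyl chamber, and the fact, noted in \cite{MV}, that scaling destroys ellipticity in the angular directions. We avoid both by scaling only outside a large Weyl polytope, whose size is a multiple of the logarithm of the angular momentum.

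Theorem~\ref{thm:fail} is suggested by the following picture. At angular momentum $\ell$, the centrifugal barrier cuts off the tip of the Weyl chamber along $\alpha_1+\alpha_2=\log\ell$. This creates two corners, joined by an edge of length $2\log\ell$. The perturbation, of size $\ell^{-m}$ there, reflects waves back and forth along this edge, and the gain $\ell^{2\im z}$ along the edge compensates for the weakness of the reflection once $\im z$ is somewhat larger than $m/2$. The proof detects this effect through the singularity of a trace.

Several of our tools are borrowed. Complex scaling was brought to symmetric spaces in \cite{MV,MV2}. Our distortion is of the kind used by Hunziker \cite{Hu} and G\'erard \cite{Ge}, with a vector field in the spirit of Graf \cite{Gr}. The expression of the continued resolvent through the scattering operator is classical; see Motovilov \cite{Mo} for three bodies. Approximation by distortion analytic potentials appears in \cite{CMR,MRS}. Producing resonances from traces goes back at least to Sj\"ostrand \cite{Sj}, and the use of a complex coupling constant follows Christiansen \cite{Ch}. Resonances of large angular momentum which accumulate at isolated points were found in rank one in \cite{Gu}.

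In \S2 we describe $M$ near infinity, its perturbations and its eigenfunctions. In \S3 we prove Theorem~\ref{thm:strip}, and deduce Theorem~\ref{thm:main} from a proposition on the scattering operator. That proposition is proved by complex scaling in \S4. Theorem~\ref{thm:fail} is proved in \S5, and \S6 lists some open questions.

\section{The structure of $M$ and of its perturbations}

We refer to \cite{GV,He} for standard harmonic analysis on $M$. Let $\fg=\fk+\fp$ be the Cartan decomposition, with involution $\vartheta$. Let $\fa\subset\fp$ be maximal abelian, identified with its dual by $g_0$, with Weyl group $W$ and closed positive chamber $\fa^+$. Let $\rho$ be the half sum of the positive roots with multiplicities, so $\lambda_0=|\rho|^2$. Let $H_1,\dots,H_n$ be the basis dual to the simple roots, and $H_*=\sum H_j$. Every point of $M$ is $k\exp(H)o$ with a unique $H\in\fa^+$, its Cartan projection. Then $d=|H|$, $x_j=e^{-\alpha_j(H)}$ and $\kappa^{-1}=\max|H_j|$. We define $|\tau|\ge2$ by letting $|\tau|^2-4$ be the eigenvalue on $\tau$ of a fixed bi-invariant Laplacian of $K$.

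A smooth $W$-invariant function $\psi$ on $\fa$ defines a smooth $K$-invariant function on $M$ \cite{Da}. The Hessian of the latter consists of the Hessian on $\fa$ and the eigenvalues $\coth\alpha(H)\,\alpha(\nabla\psi)$. Since $\alpha(\nabla\psi)$ vanishes on $\ker\alpha$, it is bounded by $C\sup_\fa(|\nabla\psi|+|\nabla^2\psi|)$.

For $I\subset\{1,\dots,n\}$ let $\fa_I$ be the span of the $H_j$, $j\in I$, let $L_I$ be its centralizer, and $K_I=K\cap L_I$. Then $L_I/K_I=M^I\times\fa_I$, where $M^I$ is a symmetric space, possibly a point, whose spectrum starts at $\lambda_0^I=\lambda_0-|\rho|_{\fa_I}|^2$. Let $\fn_I$ be the sum of the root spaces of the positive roots which do not vanish on $\fa_I$, and put
\[
\Lambda(l)=\Ad(l^{-1})|_{\fn_I},\qquad L_I^+=\{l\in L_I:\|\Lambda(l)\|<1\}.
\]
The map $(k,l)\mapsto klo$ identifies $K\times_{K_I}(L_I^+/K_I)$ with the open set $\{x_j<1,\ j\in I\}$ in $M$, on which $\|\Lambda\|=\max_{j\in I}x_j$. If $H'$ is the $\fa_I$ coordinate, the Riemannian density is the product density times a constant multiple of
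\begin{equation}\label{eq:density}
e^{2\rho(H')}\det(1-\Lambda^t\Lambda).
\end{equation}
Let $\cR_I$ be the span of the functions $p(\Lambda)\det(1-\Lambda^t\Lambda)^{-j}$, where $p$ is a polynomial without constant term. It is stable under $U(\fl_I)$; enveloping algebras act by left-invariant operators. Elements of $\cR_I$ are $O(\|\Lambda(l)\|)$ where $\|\Lambda(l)\|\le\frac12$. They extend holomorphically, with the same bound, to the points $l\exp Z$ with $Z\in\fa_I\otimes\CC$ and $\re\alpha_j(Z)\ge0$ for $j\in I$.

The following lemma is due to Harish-Chandra, cf.\ \cite{CM,GV}.

\begin{lemma}\label{lem:HC}
Let $D\in U(\fg)$, and let $D_I\in U(\fl_I)$, of no higher degree, be congruent to $D$ modulo $\vartheta(\fn_I)U(\fg)+U(\fg)\fk$. If $u$ is a right $K$-invariant function on $G$, then on $K\times L_I^+$
\[
(Du)(kl)=\Big(1\otimes D_I+\sum_i f_i(l)\,Z_i\otimes D_i\Big)\big[u(kl)\big],
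\]
where $f_i\in\cR_I$, $Z_i\in U(\fk)$, $D_i\in U(\fl_I)$, $\deg D_i<\deg D$ and $\deg Z_i+\deg D_i\le\deg D$. The same holds for tensor fields, viewed as equivariant functions on $G$, with matrix coefficients.
\end{lemma}

\begin{proof}
For $X\in\fn_I$ put $Y=(1-\Lambda^t\Lambda)^{-1}\Lambda^tX$, $Z=Y+\vartheta Y$ and $Z'=\Lambda Y+\vartheta\Lambda Y$. Then $Z,Z'\in\fk$ have coefficients in $\cR_I$, and $\vartheta X=\Ad(l^{-1})Z-Z'$. At $kl$ the first term acts as the derivative $Z$ in $k$. The second can be commuted to the right, where it acts by zero, or by the isotropy representation on tensors. Now use induction on the degree.
\end{proof}

\begin{Def}\label{def:adm}
A smooth tensor field $a$ on $M$ has order $m$ if, for every $D\in U(\fg)$, the function $(Da)(k\exp H)$ of $(k,x_1,\dots,x_n)$ lies in $x^mC^\infty(K\times[0,1]^n)$. The pair $(g,q)$ is a perturbation of order $m$ if $g-g_0$ and $q$ have order $m$.
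\end{Def}

The space $\olM$ is obtained by adding the faces $e^{-\alpha_j(H')}=0$ in the charts above \cite{Os,MV}. By Lemma~\ref{lem:HC}, every tensor whose components lie in $x^mC^\infty$ in these charts has order $m$. These are the smooth edge-to-edge tensors of \cite{MV} vanishing to order $m$. Conjugation by $(dg/dg_0)^{1/2}$ turns $\Delta_g+q$ into an operator
\[
P=\Delta+V,\qquad V=\nabla^*a\nabla+b,
\]
on $L^2(M,dg_0)$, where $a=g^{-1}-g_0^{-1}$ and $b$ are real and of order $m$. It is uniformly elliptic, and self-adjoint on $H^2$. From now on $R(z)$ is the resolvent of $P$, and $R_0(z)$ that of $\Delta$.

\begin{lemma}\label{lem:approx}
Let $a$ be a real $K$-invariant tensor of order $1$, and fix $N\ge1$. For large $T$ there are smooth real $K$-invariant tensors $a^T$ with
\[
|a-a^T|+|\nabla(a-a^T)|\le C_Ne^{-NT/2}x,
\]
such that, for each $I$, on the set $\{\alpha_j>T,\ j\in I\}$ the function $a^T(l\exp Z)$, $Z\in\fa_I$, is a polynomial of degree at most $N$ in each $e^{-\alpha_j(Z)}$, $j\in I$.
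\end{lemma}

\begin{proof}
For $l\in L_I^+$ expand $a(l\exp Z)$ in powers of $e^{-\alpha_j(Z)}$, $j\in I$, keep the terms of degree at most $N$ in each variable, and set $Z=0$. This operation commutes with $U(\fl_I)$ and with $K_I\times K_I$. It therefore gives a smooth $K$-invariant tensor $a_I$ on $\{x_j<1,\ j\in I\}$, with $a_\emptyset=a$. By Taylor's theorem, $a-a_I$ and its $\fl_I$-derivatives are $O(x\sum_{j\in I}x_j^N)$. By Lemma~\ref{lem:HC}, so is $\nabla(a-a_I)$ where $\|\Lambda\|\le\frac12$.

Let $\beta_j$ be the $W$-invariant extension of $\alpha_j|_{\fa^+}$, smoothed by a radial mollifier. On $\fa^+$ we have $\beta_j=\alpha_j+O(1)$, and $\partial_{H_i}\beta_j=0$ for $i\ne j$ wherever $\alpha_i$ is large. Take a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, put $\chi_j=\chi(\beta_j-T/2)$, and set
\[
a^T=\sum_I a_I\prod_{j\in I}\chi_j\prod_{j\notin I}(1-\chi_j).
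\]
The estimate follows at once. Where $\alpha_j>T$ we have $\chi_j=1$, and the other cutoffs are constant along $H_j$. This gives the last assertion.
\end{proof}

Let $\cB=K/Z_K(\fa)$, and let $\langle p,b\rangle\in\fa$ be the horocycle bracket of $p\in M$ and $b\in\cB$. The Poisson transform and the spherical function are
\[
\cP_\xi h(p)=\int_\cB e^{(i\xi+\rho)\langle p,b\rangle}h(b)\,db,\qquad\varphi_\xi=\cP_\xi1,\qquad\xi\in\fa_\CC.
\]
Young's inequality on $K$ and the standard bound for spherical functions give, for $\|h\|_{L^2}=1$ and $H\in\fa^+$,
\begin{equation}\label{eq:Poisson}
\|\cP_\xi h(\,\cdot\,\exp(H)o)\|_{L^2(K)}\le\varphi_{i\im\xi}(\exp H)
\le C(1+|H|)^C\max_{w\in W}e^{-(w\im\xi+\rho)(H)}.
\end{equation}
We need a version of this for complex $H$, with control of the $K$-type.

\begin{lemma}\label{lem:eigen}
Given $\epsilon>0$ and a bounded set of $\xi$, there are $C,\epsilon_0>0$ with the following property. Let $h\in L^2(\cB)_\tau$ have norm one, and $\phi(H)=\cP_\xi h(\,\cdot\,\exp(H)o)\in L^2(K)$. Let $H_0,H'\in\fa^+$, $|H'|=1$, and suppose $\alpha_j(H_0)\ge C\log|\tau|$ whenever $\alpha_j(H')\ne0$. Then $\phi(H_0+Z+\zeta H')$ extends holomorphically in $(\xi,Z,\zeta)$ to $Z\in\fa_\CC$, $|Z|<\epsilon_0$, $\re\zeta\ge0$, and
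\[
\|\phi(H_0+Z+\zeta H')\|\le C\varphi_{i\im\xi}(\exp H_0)\,e^{\epsilon|\zeta|+|\im(\zeta\xi)|-\rho(H')\re\zeta}.
\]
\end{lemma}

\begin{proof}
Let $q_1=1,\dots,q_{|W|}$ be a homogeneous basis of $S(\fa)$ over $S(\fa)^W$, and $\Psi=(q_i(\partial)\phi)_i$. The function $\cP_\xi h$ is a joint eigenfunction of the invariant differential operators. Apply Lemma~\ref{lem:HC} to these, with $I=\{1,\dots,n\}$. By induction on the order, every derivative of $\phi$ is a linear combination of the components of $\Psi$, with coefficients that are polynomials in $\xi$, in elements of $\fk$, and in $e^{-\alpha}$ and $(1-e^{-2\alpha})^{-1}$, $\alpha>0$. These polynomials do not depend on $\tau$.

Now take $I=\{j:\alpha_j(H')\neq0\}$. Write $\prod_{w\in W}(Y-wH')=\sum_k Y^ke_k$, and let $D^{(k)}$ be the invariant operator corresponding to $e_k\in S(\fa)^W$. The invariant operator $\sum_k(H'+\rho(H'))^kD^{(k)}_I$ on $L_I/K_I$ vanishes, because its Harish-Chandra image is $\prod_w(H'-wH')=0$. Replace $D_I^{(k)}$ by $D^{(k)}$ using Lemma~\ref{lem:HC}, restrict to $\fa$, and apply the $q_i(\partial)$. This gives
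\begin{equation}\label{eq:ode}
\prod_{w\in W}\big(\partial_{H'}+\rho(H')-i\xi(wH')\big)\Psi=\sum_{j\in I}e^{-\alpha_j}E_j\Psi,
\end{equation}
where the $E_j$ are matrices of polynomials as above, also polynomial in $H'$.

The Poisson kernel is a real analytic cocycle. Hence $\phi$ extends holomorphically to a complex ball of fixed radius about $H_0$, on which it is $O(\varphi_{i\im\xi}(\exp H_0))$. Choose a small $r$, bounded below, at a fixed positive distance from each of the numbers $\alpha(H_0)/\alpha(H_*)$. If $\epsilon_0$ is small, $|Z|<\epsilon_0$, $|\zeta'|=r$ and $\re\zeta\ge0$, then all $e^{-\alpha}$ and $(1-e^{-2\alpha})^{-1}$ are uniformly bounded at $H_0+Z+\zeta'H_*+\zeta H'$. Indeed each root either is independent of $\zeta$ or has large real part.

So \eqref{eq:ode} is a linear holomorphic differential equation in $\zeta$, and it continues $\Psi$ to $\re\zeta\ge0$. The matrix on its right side is as small as we please if $C$ is large. The solutions of the constant coefficient equation on the left grow at most like $(1+|\zeta|)^{|W|}e^{|\im(\zeta\xi)|-\rho(H')\re\zeta}$. Gronwall's inequality on the segment $[0,\zeta]$ now gives the stated bound for $|\zeta'|=r$. The mean over this circle is holomorphic, satisfies the same bound, and equals $\phi(H_0+Z+\zeta H')$ for real $\zeta$.
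\end{proof}

\section{Reduction to the scattering operator}

Let $H^k_\nu$ consist of the $u$ with $e^{-\nu d}\nabla^ju\in L^2$ for $j\le k$, and $L^2_\nu=H^0_\nu$. Then $V:H^{k+2}_\nu\to H^k_{\nu-m\kappa}$. By \eqref{eq:Poisson} and elliptic regularity, $\cP_\xi:L^2(\cB)\to H^k_\nu$ is compact and holomorphic for $|\im\xi|<\nu$. Transposes are taken with respect to the bilinear pairings.

\begin{lemma}\label{lem:CT}
If $\im z<-|\nu|$ and $z^2\notin\RR$, then $R_0(z)$ and $R(z)$ are bounded from $L^2_\nu$ to $H^2_\nu$, and holomorphic in $z$.
\end{lemma}

\begin{proof}
By finite propagation speed, $\cos(t\sqrt{\Delta-\lambda_0})$ has norm $O((1+t)e^{|\nu|t})$ on $L^2_\nu$. Its Laplace transform gives the claim for $R_0$. For $\nu\ge0$ and large $k$, $(VR_0)^k$ maps $L^2_\nu$ to $L^2$, and we use $R=\sum_{j<k}R_0(-VR_0)^j+R(-VR_0)^k$. Transposition and elliptic regularity handle $\nu<0$.
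\end{proof}

Let $Q$ be the open first quadrant. Complex conjugation intertwines $R(z)$ and $R(-\bar z)$, so it suffices to continue across $(0,\infty)$ into $Q$. For $z\in Q$, $R(-z)$ is the $L^2$ resolvent. Let $\Sph$ be the unit sphere of $\fa$, and $\Sph_+=\Sph\cap\fa^+$. The Plancherel theorem states that, for some $c_0>0$,
\[
R_0(z)=c_0\int_0^\infty\!\!\int_{\Sph_+}\frac{\cP_{r\omega}\cP^t_{-r\omega}}{r^2-z^2}\,\mu(r\omega)\,r^{n-1}d\omega\,dr,\qquad\mu(\xi)=\frac1{\mathbf c(\xi)\mathbf c(-\xi)}.
\]
By the Gindikin--Karpelevich formula, $\mu$ is a product of meromorphic functions of the $\langle\xi,\alpha\rangle$, with zeros in $i\RR$ and poles in $i\RR\setminus\{0\}$. For $\re z>0$ and $|\im z|<\nu$ define $A(z):L^2(\Sph_+\times\cB)\to H^2_\nu$ and $A'(z):L^2_{-\nu}\to L^2(\Sph_+\times\cB)$ by
\[
A(z)h=\int_{\Sph_+}\cP_{z\omega}h(\omega)\,d\omega,\qquad
(A'(z)u)(\omega)=-\pi ic_0z^{n-2}\mu(z\omega)\cP^t_{-z\omega}u.
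\]
Deforming a compact part of the $r$-contour, as in \cite{St}, shows that for $\nu>0$ the family $R_0(z):L^2_{-\nu}\to H^2_\nu$ is holomorphic on $S\cap\{\im z<\nu\}$, with
\begin{equation}\label{eq:jump}
R_0(z)=R_0(-z)+A(z)A'(z),\qquad z\in Q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $0<\nu<m\kappa/2$, and fix $z_0$ as in Lemma~\ref{lem:CT}. On $L^2_{-\nu}$, the operator $1+VR_0(z_0)$ has the inverse $1-VR(z_0)$. By elliptic regularity $R_0(z)-R_0(z_0)$ maps $L^2_{-\nu}$ to $H^4_\nu$, and $V:H^4_\nu\to L^2_{-\nu}$ is compact. The analytic Fredholm theorem therefore applies to $1+VR_0(z)$, and $R(z)=R_0(z)(1+VR_0(z))^{-1}$.
\end{proof}

For $z\in Q$ set
\[
\cA(z)=(1-R(-z)V)A(z),\qquad\cA'(z)=A'(z)(1-VR(-z)).
\]
Since $V$ gains a factor $e^{-\kappa d}$, Lemma~\ref{lem:CT} shows that these are holomorphic on all of $Q$, with values in operators into $H^2_{\mathrm{loc}}$ and from $L^2_c$ respectively. On the other hand
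\[
\cT(z)=A'(z)\big(V-VR(-z)V\big)A(z)
\]
is defined at first only for $\im z<m\kappa/2$. The scattering operator is $1+\cT$. In this strip \eqref{eq:jump} gives
\[
1+VR_0(z)=\big(1+VR_0(-z)\big)\big(1+(V-VR(-z)V)AA'\big).
\]
So $1+\cT(z)$ is invertible exactly when $1+VR_0(z)$ is, hence off a discrete set. Inverting the product gives
\begin{equation}\label{eq:sheet}
R(z)=R(-z)+\cA(z)(1+\cT(z))^{-1}\cA'(z).
\end{equation}

Only $\cT$ remains to be continued. Apart from the factor $-\pi ic_0z^{n-2}\mu(z\omega)$, its kernel is
\[
\mathsf t(z;\omega,\omega')=\cP^t_{-z\omega}\big(V-VR(-z)V\big)\cP_{z\omega'}.
\]

\begin{prop}\label{prop:key}
Let $(g,q)$ be $K$-invariant of order $1$. The restriction of $\mathsf t$ to $L^2(\cB)_\tau$ extends holomorphically to $z\in Q$. For $z$ in a compact subset of $Q$, it is holomorphic for $\omega,\omega'$ in a complex neighbourhood of $\Sph$, and has norm at most $|\tau|^C$ there. The neighbourhood and $C$ are independent of $\tau$, and uniform over compact families of perturbations. The same holds for $\cP^t_{-z\omega}V\cP_{z\omega'}$.
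\end{prop}

We postpone the proof to \S4.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $L^2(\cB)_\tau$ is finite dimensional. By the proposition, the restriction $\cT_\tau(z)$ of $\cT(z)$ to $L^2(\Sph_+\times\cB)_\tau$ is a holomorphic family of compact operators on $Q$. Since $1+\cT_\tau$ is invertible somewhere, its inverse is meromorphic with poles of finite rank. Formula \eqref{eq:sheet} and Theorem~\ref{thm:strip} give the continuation of the resolvent.

A finite local parametrix, averaged over $K$, gives a compactly supported invariant distribution $u_z$, polynomial in $z$, with $(P-\lambda_0-z^2)u_z=\delta_o-h_z$ and $h_z\in L^2_c(M)^K$. Then $R(z)\delta_o=u_z+R(z)h_z$ continues as well.
\end{proof}

\begin{lemma}\label{lem:pole}
If $z_0\in Q$ and $1+\cT_\tau(z_0)$ is not invertible, then $R(z)$ has a pole at $z_0$ on $C^\infty_c(M)_\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:sheet}, it suffices to show that $\cA(z_0)$ and $\cA'(z_0)^t$ are injective. As $(1+R_0(-z_0)V)\cA=A$, suppose $A(z_0)h=0$. Applying invariant differential operators gives $\int_{\Sph_+}e(\omega)\cP_{z_0\omega}h(\omega)\,d\omega=0$ for all $e\in S(\fa)^W$. These polynomials separate the points of $\Sph_+$, so $\cP_{z_0\omega}h(\omega)=0$ for almost every $\omega$. But $\cP_\xi$ is injective when no $\langle\xi,\alpha\rangle$ lies in $i\RR$ \cite[Ch.~III]{He}. Hence $h=0$. The same argument applies to $\cA'(z_0)^t$, since $\mu(z_0\omega)\ne0$ almost everywhere.
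\end{proof}

\section{Complex scaling outside a polytope}

In this section we prove Proposition~\ref{prop:key}. We first construct the vector field which generates the scaling.

\begin{lemma}\label{lem:field}
For $T\ge1$ there is a smooth $W$-equivariant map $v=v_T:\fa\to\fa$ such that $Dv$ is symmetric, $0\le Dv\le1$, $|D^kv|\le C_kT^{1-k}$ for $k\ge1$, $|H-v(H)|\le CT$, and for every root $\alpha$
\begin{equation}\label{eq:v}
0\le\alpha(v(H))\le\max(\alpha(H)-3T,0)\quad\text{if }\alpha(H)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto the convex hull of $W\cdot4H_*$. Then $v^0=1-\pi$ is the gradient of a convex function, and $0\le Dv^0\le1$. For $H\in\fa^+$, decompose with respect to $\fa^+$ and its polar cone:
\[
H-4H_*=\sum c_jH_j-\sum d_j\alpha_j,\qquad c_j,d_j\ge0,\quad c_jd_j=0.
\]
Put $H_0=4H_*-\sum d_j\alpha_j$. If $c_j=0$ then $\alpha_j(H_0)=\alpha_j(H)\geq 0$. If $c_j>0$ then $\alpha_j(H_0)\ge4$, since distinct simple roots have nonpositive inner product. So $H_0$ is dominant, and hence lies in the polytope. It is the nearest point to $H$ in the larger set $4H_*-\sum\RR_+\alpha_j$, so $H_0=\pi(H)$.

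By $W$-equivariance it follows that $0\le\alpha(v^0(H))\le\max(\alpha(H)-4,0)$ for any root $\alpha$ and any $H\in\fa$ with $\alpha(H)\ge-4$. Let $v_1$ be the convolution of $v^0$ with a radial mollifier on whose support all $|\alpha|\le1$, and let $v_T(H)=Tv_1(H/T)$.
\end{proof}

For $\theta\ge0$ let $\Phi_\theta(k\exp(H)o)=k\exp(H+\theta v(H))o$. Let $U_\theta u=j_\theta^{1/2}u\circ\Phi_\theta$, where $j_\theta$ is the Jacobian. To describe these locally, cover $\fa^+$, with bounded overlap, by balls of radius $\sqrt T$ centred in $\fa^+$. To a ball with centre $H_0$ attach $I=\{j:\alpha_j(H_0)\ge2T\}$. For large $T$ we have on this ball
\[
\alpha_j>T\quad(j\in I),\qquad|\alpha_j|<3T\quad(j\notin I).
\]
By \eqref{eq:v}, $v$ takes values in $\fa_I$ there. Since $Dv$ is symmetric, $v$ depends only on the $\fa_I$ coordinate $H'$. So over the ball, $\Phi_\theta$ acts on $K\times M^I\times\fa_I$ by $H'\mapsto H'+\theta v(H')$. It is bijective, because $H+\theta v(H)$ is the gradient of a uniformly convex $W$-invariant function. Thus it is a diffeomorphism, and $U_\theta$ is unitary. By \eqref{eq:density},
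\begin{equation}\label{eq:jac}
j_\theta=\det(1+\theta Dv)\,e^{2\theta\rho(v)}\big(1+O(e^{-T})\big),
\end{equation}
with the same bound for derivatives of the error.

Fix $N$. Let $V^T$ and $P^T=\Delta+V^T$ be obtained by applying Lemma~\ref{lem:approx} to $a$ and $b$. For $T'\in\{T-1,T\}$, write $\Delta_\theta$, $V^{T'}_\theta$, $P^{T'}_\theta$ for the conjugates by the operator $U_\theta$ built from $v_T$. We always assume $T\ge C\log|\tau|$, with $C$ large.

Over a ball, identify $u$ of type $\tau$ with the $L^2(K)$-valued function $\hat u(l)=e^{\rho(H')}u(\,\cdot\,lo)$ on $M^I\times\fa_I$. Elements of $\fk$ have norm $O(|\tau|)$, so for second order operators the error terms in Lemma~\ref{lem:HC} have coefficients $O(|\tau|^2e^{-T})$. In particular the $H^k$ norms of $u$ and $\hat u$ are uniformly equivalent for $k\le2$.

In this representation the coefficients of $P^{T'}$ are built from $\cR_I$ and from $a^{T'}$, its first $\fl_I$-derivatives, and $b^{T'}$. Scaling evaluates them at $l\exp(\theta v)$. They therefore extend holomorphically to $\re\theta>0$, and the extensions agree on overlaps since they do for real $\theta$. A polynomial of degree at most $N$ in each $y_j$ which is bounded by $\prod y_j$ on the unit cube is bounded by $C_N\prod|y_j|$ on the unit polydisc. So Lemma~\ref{lem:approx} gives, on type $\tau$ and for bounded $\theta$,
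\begin{equation}\label{eq:Vtheta}
\|V^{T'}_\theta\|_{H^2_{\kappa/2}\to L^2_{-\kappa/2}}\le C_N,\qquad
\|V^T_\theta-V^{T-1}_\theta\|_{H^2_{\kappa/2}\to L^2_{-\kappa/2}}\le C_Ne^{-NT/2}.
\end{equation}

We now tie $\theta$ to $z$. Fix $c\in Q$ with $\im c<\kappa/4$, and put
\[
1+\theta=c/z.
\]
Then $\re\theta>0$ on the open disc with diameter $[0,c]$, and $\theta$ is real on that diameter. Let $\Omega$ be a convex open set which meets the diameter and is relatively compact in the intersection of the disc with $Q$. Taking $\re c$ large, we can make $\Omega$ contain any given compact subset of $Q$.

\begin{lemma}\label{lem:inv}
There is $C=C(\Omega,N)$ such that, for $z\in\Omega$ and $T\ge C\log|\tau|$, the operator $P^{T'}_\theta-\lambda_0-z^2:H^2(M)_\tau\to L^2(M)_\tau$ has an inverse of norm at most $C$.
\end{lemma}

\begin{proof}
We prove
\begin{equation}\label{eq:apriori}
\|u\|_{H^2}\le C\|(P^{T'}_\theta-\lambda_0-z^2)u\|,
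\end{equation}
first for $u$ supported over one ball. If $I=\emptyset$, then $v=0$ on the ball. The estimate holds because $P^{T'}$ is self-adjoint and uniformly elliptic, and $\im z^2$ is bounded below.

If $I\ne\emptyset$, then $x\le e^{-T}$, and $Dv$ varies by $O(T^{-1/2})$ on the ball. By Lemma~\ref{lem:HC} and \eqref{eq:jac}, $P^{T'}_\theta-\lambda_0$ acts on $\hat u$ as
\[
\Delta_{M^I}-\lambda_0^I+\big\langle(1+\theta Dv(H_0))^{-2}D_{H'},D_{H'}\big\rangle,\qquad D_{H'}=-i\partial_{H'},
\]
up to an error of norm $O(T^{-1/2}+|\tau|^2e^{-T})$ from $H^2$ to $L^2$. By the spectral theorem, this model operator is multiplication by $\sigma+\sum_i(1+\theta b_i)^{-2}\xi_i^2$, with $\sigma\ge0$, $\xi_i\in\RR$ and $b_i\in[0,1]$. All the terms lie in the sector bounded by the arguments $0$ and $2\arg z-2\arg c$. This sector has opening less than $\pi$ and does not contain $z^2$, uniformly on $\Omega$. So the distance of the multiplier from $z^2$ is at least $C^{-1}(1+\sigma+|\xi|^2)$, and the error can be absorbed.

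Take a $K$-invariant partition $\sum\psi_i^2=1$ subordinate to the balls, with first and second derivatives $O(T^{-1/2})$. The commutators with the $\psi_i$ can also be absorbed, and \eqref{eq:apriori} follows for all $u$. For real $\theta$ the range is dense, by the essential self-adjointness of $P^{T'}$ on $C_c^\infty$, so the operator is invertible. The method of continuity extends this to all of $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\omega,\omega'$ lie in the neighbourhood $\{|\omega|<2,\ |\im(c\omega)|<\kappa/4\}$ of $\Sph$. Let $h'$ and $h$ be unit vectors of type $\tau$ and of the dual type, and set
\[
u_\theta=U_\theta\cP_{-z\omega}h,\qquad u'_\theta=U_\theta\cP_{z\omega'}h'.
\]
Write $H+\theta v=(H-v)+(1+\theta)v$. By \eqref{eq:v}, where $v\neq0$ Lemma~\ref{lem:eigen} applies with $H_0=H-v$, $H'=v/|v|$ and $\zeta=(1+\theta)|v|$; where $v=0$ we use \eqref{eq:Poisson}. Recall that $(1+\theta)z=c$ and $|H-v|\le CT$. With \eqref{eq:jac}, we find that $u_\theta$ and $u'_\theta$ extend holomorphically from the diameter to $z\in\Omega$, and that their $L^2(K)$ norms over $H$ are at most $e^{CT+\kappa|H|/3-\rho(H)}$. By analyticity they remain eigenfunctions of $\Delta_\theta$, which on a fixed type is an elliptic system in the local representations above. Interior estimates give
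\begin{equation}\label{eq:utheta}
\|u_\theta\|_{H^2_{\kappa/2}}\|u'_\theta\|_{H^2_{\kappa/2}}\le e^{C_1T}.
\end{equation}
The constant $C_1$ does not depend on $N$, since $u_\theta$ and $u_\theta'$ do not.

Let $\mathsf t^{T'}$ be the matrix element of $\mathsf t$ between $h$ and $h'$, formed with $V^{T'}$ in place of $V$. On the diameter, a change of variables gives
\[
\mathsf t^{T'}=\int_Mu_\theta\Big(V^{T'}_\theta-V^{T'}_\theta(P^{T'}_\theta-\lambda_0-z^2)^{-1}V^{T'}_\theta\Big)u'_\theta\,dg_0.
\]
The right side is holomorphic in $z\in\Omega$ and in $\omega,\omega'$, so it is the continuation of $\mathsf t^{T'}$. Use this formula for $T'=T$ and $T'=T-1$, with the same $v_T$. Then \eqref{eq:Vtheta}, \eqref{eq:utheta}, Lemma~\ref{lem:inv} and the resolvent identity give
\[
|\mathsf t^T|\le C_Ne^{C_1T},\qquad|\mathsf t^T-\mathsf t^{T-1}|\le C_Ne^{(C_1-N/2)T}
\]
for all integers $T\ge T_0$, where $T_0=O(\log|\tau|)$. Choose $N>2C_1$. Then $\mathsf t^T$ converges uniformly to a holomorphic function bounded by $Ce^{C_1T_0}\le|\tau|^C$. On the diameter the limit is the matrix element of $\mathsf t$, by Lemma~\ref{lem:approx}.

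Exhausting by sets $\Omega$ continues $\mathsf t$ to the part of $Q$ inside the disc. Two such regions, for different $c$, have convex intersection meeting the strip where $\mathsf t$ was first defined, so the continuations agree. The constants depend only on the ellipticity constant and on finitely many seminorms of $a$ and $b$. Omitting the resolvent term proves the last assertion.
\end{proof}

\section{A natural boundary on $\SL(3)/\SO(3)$}

Now $M=\SL(3)/\SO(3)$, with $|\diag(h_1,h_2,h_3)|^2=6\sum h_i^2$. Thus
\[
H_1=\tfrac13\diag(2,-1,-1),\quad H_2=\tfrac13\diag(1,1,-2),\quad|H_j|=2,\quad\rho(H_j)=1,
\]
and $\mu(\xi)$ is a constant multiple of $\prod_{\alpha>0}\xi_\alpha\tanh\pi\xi_\alpha$, where $\xi_\alpha=\langle\xi,\alpha\rangle/|\alpha|^2$. We use the coordinates $H=sH_1+\frac y2\diag(0,1,-1)$, and from now on write $a=\exp H$. Up to a constant the radial density is $J=\sinh y\,(\cosh2s-\cosh y)$, and the radial Laplacian is $-J^{-1}(\frac14\partial_sJ\partial_s+\frac13\partial_yJ\partial_y)$.

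Let $\iota$ be the geodesic symmetry at $o$. It commutes with $K$ and exchanges the two walls. Take a smooth $\chi_0$ equal to $0$ for $s\le1$ and $1$ for $s\ge2$, and an even, nonnegative, nonzero $\chi\in C_c^\infty(-1,1)$. The function in Theorem~\ref{thm:fail} is
\[
f=f_1+\iota^*f_1,\qquad f_1=e^{-ms}\chi_0(s)\chi(y).
\]
For the metric $e^{tf}g_0$ in dimension five,
\begin{equation}\label{eq:Pt}
P_t=e^{-tf/2}(\Delta+W_t)e^{-tf/2},\qquad W_t=-e^{-3tf/4}\Delta(e^{3tf/4}).
\end{equation}

Let $w_0$ be the longest element of $W$. The map $(\omega,k)\mapsto(-w_0\omega,kw_0)$ induces an involution of $\Sph_+\times\cB$, also written $\iota$, and $A$, $A'$ intertwine the two actions of $\iota$. So $\cT$ commutes with $K\times\{1,\iota\}$. Let $\Pi_\ell$ be the projection onto the $K$-type of dimension $2\ell+1$. Let $\cT_\ell^\pm(t,z)$ be the operator induced by $\cT$ on the multiplicity space of this type, with $\iota=\pm1$, and put
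\[
D_\ell^\pm(t,z)=\det(1+\cT_\ell^\pm(t,z)),\qquad N_\ell=(\ell+2)\log^2(\ell+2).
\]
The two multiplicity spaces add up to $L^2(\Sph_+)\otimes\CC^{k}$ with $k\le2\ell+1$. By Proposition~\ref{prop:key} the kernel is holomorphic near the circle $\Sph$ and polynomially bounded in $\ell$. Truncating its Fourier series in $\omega$ bounds the $j$th singular value by $(\ell+2)^Ce^{-j/(C(\ell+1))}$. So the determinant exists, and
\begin{equation}\label{eq:det}
\log|D_\ell^\pm(t,z)|\le CN_\ell,\qquad\text{locally uniformly on }\RR\times Q.
\end{equation}

By \eqref{eq:Pt}, $\partial_t\cT|_{t=0}=-A'\tilde fA$, where $\tilde f=(\lambda_0+z^2)f+\frac34\Delta f$. Hence, for $\im z<m/4$,
\[
F_\ell(z):=-\partial_t\log\frac{D_\ell^+}{D_\ell^-}\Big|_{t=0}=\frac1{2\ell+1}\Tr(\iota\Pi_\ell A'\tilde fA).
\]
By the last assertion of Proposition~\ref{prop:key}, each $F_\ell$ is holomorphic on $Q$. We first show that continuation of the resolvent forces the $F_\ell$ to grow slowly.

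\begin{prop}\label{prop:upper}
Suppose that the conclusion of Theorem~\ref{thm:fail} fails for a nonmeagre set of $t$. Then there is a domain $\cO\subset Q$, meeting both $\{\im z<\frac m4\}$ and $\{\im z>\frac m2+\frac34\}$, on whose compact subsets $|F_\ell|\le CN_\ell$.
\end{prop}

\begin{proof}
Suppose the conclusion fails for $t$. By conjugation we may assume that the point reached lies in $Q$. Join it to the positive real axis by a simple arc in $Q$ which lies in the domain of continuation, and perturb the arc so as to avoid the poles. This yields a simply connected open polygon $\cO\Subset Q$, with rational vertices and meeting both regions, on which the continuation of every $\Pi_\ell R$ is holomorphic. By Lemma~\ref{lem:pole}, no $D^\pm_\ell(t,\cdot)$ vanishes in $\cO$.

For fixed $\cO$ this last property is closed in $t$. Indeed $D^\pm_\ell(t,z)$ is continuous in $t$ when $\im z<m/4$, hence locally uniformly on $Q$ by \eqref{eq:det} and Vitali's theorem. It never vanishes identically in $z$, so Hurwitz's theorem applies. There are countably many polygons, so one $\cO$ serves for all $t$ in some compact interval $I_0$ of positive length.

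Fix a disc $\cO_0\Subset\cO\cap\{\im z<m/4\}$, and let $t$ range over any bounded subset of $\CC$. With $\lambda=\lambda_0+z^2$,
\[
P_t-\lambda=e^{-tf/2}\big(\Delta-\lambda+W_t+\lambda(1-e^{tf})\big)e^{-tf/2}.
\]
The potential here is relatively compact, and $\Pi_\ell\to0$ strongly. So for large $\ell$ and $z\in\cO_0$, this operator is invertible on the range of $\Pi_\ell$, with uniformly bounded inverse. As $A$ is compact, $\|\cT_\ell^\pm\|\le\frac12$ for large $\ell$. The kernel is now bounded uniformly in $\ell$ near $\Sph$, so the trace norm of $\cT^\pm_\ell$ is $O(\ell)$. Thus $\log D_\ell^\pm=\Tr\log(1+\cT^\pm_\ell)$ is holomorphic in these $(t,z)$, and is $O(\ell)$.

For $t\in I_0$ the logarithms continue to $\cO$. They are $O(N_\ell)$ on compact subsets, by \eqref{eq:det} and the Borel--Carath\'eodory inequality. Expand in the Chebyshev polynomials $\mathsf T_j$ of $I_0$:
\[
\log D_\ell^+-\log D_\ell^-=\sum_jc_{\ell j}(z)\mathsf T_j(t).
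\]
The $c_{\ell j}$ are holomorphic on $\cO$, and are $O(N_\ell)$ on compact subsets. For any $B>1$, holomorphy in a large disc of $t$ gives $|c_{\ell j}|\le C_BN_\ell B^{-j}$ on $\cO_0$, once $\ell$ is large. By the two constants theorem, $|c_{\ell j}|\le C_BN_\ell B^{-\epsilon j}$ on any given compact subset of $\cO$, with $\epsilon>0$ independent of $B$. Since $|\mathsf T_j'(0)|\le C^j$, we may choose $B$ so large that $-\sum c_{\ell j}\mathsf T_j'(0)$ converges, and is $O(N_\ell)$, on any given relatively compact subdomain containing $\cO_0$. The sum equals $F_\ell$ on $\cO_0$, hence throughout.
\end{proof}

To contradict this bound, we regard the $F_\ell$ as Fourier coefficients of a function on $K$. The kernel of $AA'$ is a constant multiple of the $K$-bi-invariant function
\[
E=\int_\Sph\varphi_{z\omega}\,\mu(z\omega)\,d\omega,
\]
which is invariant under inversion. Let $\mathrm{ch}_\ell$ be the character of the $\ell$th type. The two terms of $f$ contribute equally to the trace. Integrating the kernel over the diagonal gives, for $\im z<m/4$ and a constant $c_1\ne0$,
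\begin{equation}\label{eq:Xi}
F_\ell=c_1\int_K\mathrm{ch}_\ell\,\Xi\,dk,\qquad\Xi(k)=\int_0^1\!\!\int_1^\infty\tilde f_1\,E(aka)\,J\,ds\,dy,
\end{equation}
where $\tilde f_1$ is formed from $f_1$ as $\tilde f$ is from $f$. The integrals converge absolutely, by \eqref{eq:Poisson} and the product formula $\int_K\varphi_\xi(aka)\,dk=\varphi_\xi(a)^2$. For $\re s>2$ the function $\tilde f_1J$ is holomorphic in $s$, and
\begin{equation}\label{eq:ftilde}
\begin{gathered}
\tilde f_1J=\tfrac12e^{(2-m)s}\sinh y\,\big(\tilde\chi(y)+O(e^{-2\re s})\big),\\
\tilde\chi=\big(\lambda_0+z^2-\tfrac3{16}m(m-2)\big)\chi+\tfrac14\Delta_{\HH^2}\chi,
\end{gathered}
\end{equation}
where $\Delta_{\HH^2}=-\partial_y^2-\coth y\,\partial_y$. Below $\mathsf P_\nu$ denotes the Legendre function.

\begin{lemma}\label{lem:far}
Let $z\in Q$ with $\im z>\frac13$, and $H=\sigma H_2+\frac r2\diag(1,-1,0)$. Uniformly for bounded $r$,
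\[
\int_\Sph\varphi_{i(\im z)\omega}(\exp H)\,|\mu(z\omega)|\,d\omega\le C\sigma^{-3/2}e^{(2\im z-1)\sigma},\qquad\sigma\ge1,
\]
and for some $c_2(z)\ne0$, as $\sigma\to\infty$,
\[
\sigma^{3/2}e^{(2iz+1)\sigma}E(\exp H)\longrightarrow c_2(z)\,\mathsf P_{-1/2}(\cosh r).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the angle from $-H_2/2$ to $\omega$. By $W$-invariance we may restrict to $|\psi|\le\pi/3$. Harish-Chandra's integral shows that $e^{(2iz\cos\psi+1)\sigma}\varphi_{z\omega}(\exp H)$ equals
\[
\int_K\big(e^rk_{11}^2+e^{-r}k_{21}^2+e^{-2\sigma}k_{31}^2\big)^{\mathsf a}
\big(k_{33}^2+e^{-2\sigma}(e^{-r}k_{13}^2+e^rk_{23}^2)\big)^{\mathsf b}dk,
\]
where $2\mathsf a+1$ and $2\mathsf b+1$ are the values of $iz\omega$ on $\diag(1,-1,0)$ and $\diag(0,1,-1)$. At $\psi=0$ they are $0$ and $-3iz$. So for small $\psi$ we have $\re\mathsf a>-1$ and $\re\mathsf b>0$. The integral of the absolute value is then bounded, and the integral converges uniformly to
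\[
\mathsf P_{\mathsf a}(\cosh r)\int_K(1-k_{31}^2)^{\mathsf a}|k_{33}|^{2\mathsf b}dk.
\]
The last integral is a product of beta functions, and is not zero. The other values of $\psi$ contribute exponentially less, by \eqref{eq:Poisson}. Finally, $\mu(z\omega)$ has a zero of order exactly two at $\psi=0$. Substitute $\psi=\psi'/\sqrt\sigma$ and use dominated convergence.
\end{proof}

Let $k_{\gamma,\mathbf n}$ be the rotation by the angle $\gamma$ about the unit vector $\mathbf n$, and let $\Theta(\gamma)$ be the mean of $\Xi(k_{\gamma,\mathbf n})$ over $\mathbf n$. Put
\[
\beta=1-m-2iz,\qquad\text{so that}\quad\im z>\tfrac m2+\tfrac34\iff\re\beta>\tfrac52.
\]

\begin{prop}\label{prop:lower}
For $0\le\gamma<\pi/2$, $\Theta(\gamma)$ continues holomorphically to $z\in Q$, locally uniformly in $\gamma$. If $\re\beta>\frac52$, then as $\delta=\cos\gamma\downarrow0$,
\[
\Theta(\gamma)=\delta^{1/2-\beta}|\log\delta|^{-3/2}\big(c_3(z)+o(1)\big),
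\]
where $c_3(z)\neq0$ outside a discrete set.
\end{prop}

\begin{proof}
\emph{Continuation.} Let $u=k_{11}>0$, $X=ue^s$ and $L=1+\log(1/u)$. Set
\begin{align*}
b_\pm&=e^{\pm y}(k_{12}^2+k_{21}^2)+e^{\mp y}(k_{13}^2+k_{31}^2),\\
d_\pm&=e^{\pm2y}k_{22}^2+k_{23}^2+k_{32}^2+e^{\mp2y}k_{33}^2.
\end{align*}
Both $d_\pm$ and $u^2+b_\pm$ are bounded above and below. The squared singular values of $aka$ are the roots of $Y^3-p_1Y^2+p_2Y-1$, where $p_1,p_2$ are the squared Hilbert--Schmidt norms of $aka$ and its inverse:
\begin{equation}\label{eq:p}
p_1=e^{2s/3}(X^2+b_++e^{-2s}d_+),\qquad p_2=e^{4s/3}(d_-+e^{-2s}b_-+e^{-4s}u^2).
\end{equation}
Fix a large $X_0$, and put $s_1=\log(X_0/u)$. For $1\le s\le s_1$, the Cartan projection of $aka$ is $sH_2+O(1)$. Call it $H_0$ when $s=s_1$. Then $\alpha_1(H_0)-2\log X_0$ is bounded independently of $X_0$.

For complex $s$ with $\re s\ge s_1$ we have $p_2/p_1^2=O(X_0^{-4})$, so the cubic has a simple holomorphic root $Y_1=p_1(1+O(X_0^{-4}))$. Write the Cartan projection as $s'H_1+\frac{y'}2\diag(0,1,-1)$. Then
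\begin{align*}
e^{4s'/3}&=Y_1=u^2e^{8s/3}\big(1+O(X_0^{-2})\big),\\
2\cosh y'&=(p_2-Y_1^{-1})Y_1^{-1/2}=u^{-1}d_-\big(1+O(X_0^{-2})\big).
\end{align*}
So it continues as $H_0+2(s-s_1)H_1+O(X_0^{-1})$, up to the sign of $y'$, in which spherical functions are even. By Lemma~\ref{lem:eigen}, $\varphi_{z\omega}(aka)$ is holomorphic for $\re s\ge s_1$, and
\begin{equation}\label{eq:tail}
|\varphi_{z\omega}(aka)|\le C\varphi_{i(\im z)\omega}(\exp H_0)\,|X|^{-2}e^{\epsilon|s-s_1|+4|\im(z(s-s_1))|}.
\end{equation}
Here $\epsilon$ is as small as we please, for $z$ in a compact set, if $X_0$ is large. In \eqref{eq:Xi}, rotate $[s_1,\infty)$ to $s_1+w\RR_+$. By \eqref{eq:ftilde} and \eqref{eq:tail}, the integral converges when $4|\im(zw)|+\epsilon|w|<m\re w$, and by Cauchy's theorem it does not depend on the choice of such a $w$. This continues $\Xi(k)$ to $Q$, locally uniformly in $u>0$, and at a given $z$ we may take $w=\bar z$. For $k=k_{\gamma,\mathbf n}$ we have
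\[
u=\delta+(1-\delta)\mathbf n_1^2\ge\delta,
\]
so the first assertion follows.

\emph{Asymptotics of $\Xi$.} Fix $z$ with $\re\beta>\frac52$. Divide the integrand by $u^{-\beta}L^{-3/2}$, and use $\log X$ as the variable. By Lemma~\ref{lem:far}, the result is $O(X^{\re\beta}(1+|\log X|)^{3/2})$ on the real part of the contour. By the same lemma and \eqref{eq:tail}, it is $O(|X|^{-m}e^{\epsilon|s-s_1|})$ on the ray. These bounds are integrable, so
\begin{equation}\label{eq:Xibound}
|\Xi(k)|\le Cu^{-\re\beta}L^{-3/2},\qquad0<u\le1.
\end{equation}
Now let $k$ tend, with $u>0$, to $k_{\pi/2,\mathbf n}$, where $\mathbf n_1=0$. At the limit
\[
b_+=2\mathsf w,\qquad d_-=\mathsf w^2,\qquad\mathsf w=e^{-y}\mathbf n_2^2+e^y\mathbf n_3^2.
\]
For fixed real $X$, \eqref{eq:p} shows that the coordinates of Lemma~\ref{lem:far} satisfy $e^{\sigma-s}\to\mathsf w^{3/2}$ and $\cosh r\to1+X^2/(2\mathsf w)$. That lemma then gives the limit of the normalized integrand. By \eqref{eq:tail} and Vitali's theorem, the convergence extends to $\re\log X>\log X_0$. So by dominated convergence $u^\beta L^{3/2}\Xi(k)$ tends to
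\[
\frac{c_2}2\int_0^1\tilde\chi(y)\,\mathsf w^{-3iz-3/2}\int X^{\beta-1}\mathsf P_{-1/2}\Big(1+\frac{X^2}{2\mathsf w}\Big)dX\,\sinh y\,dy.
\]
The Legendre function here is ${}_2F_1(\frac12,\frac12;1;-X^2/(4\mathsf w))$. For $|X|\ge X_0$ it has a convergent expansion in $X^{-1-2j}$ and $X^{-1-2j}\log X$. Termwise integration shows that the inner integral, over our contour, is the continuation in $\beta$ of the ordinary Mellin transform. It therefore equals
\[
(4\mathsf w)^{\beta/2}\,\frac{\Gamma(\frac\beta2)\,\Gamma(\frac{1-\beta}2)^2}{2\pi\,\Gamma(1-\frac\beta2)}.
\]
The gamma factors are finite and nonzero because $\beta\notin\RR$. Thus the limit is a nonzero constant times $\int\tilde\chi\,\mathsf w^\nu\sinh y\,dy$, where $\nu=-4iz-1-\frac m2$.

\emph{Averaging over the axis.} Substitute $\mathbf n_1=\sqrt\delta\,\xi$. By \eqref{eq:Xibound}, dominated convergence applies. The integral in $\xi$ contributes
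\[
\int_\RR(1+\xi^2)^{-\beta}d\xi=\sqrt\pi\,\Gamma(\beta-\tfrac12)/\Gamma(\beta)\ne0.
\]
The mean of $\mathsf w^\nu$ over the circle $\mathbf n_1=0$ is $\mathsf P_\nu(\cosh y)$, an eigenfunction of $\Delta_{\HH^2}$ with eigenvalue $-\nu(\nu+1)$. So the asymptotic formula holds, with $c_3(z)$ a nonzero multiple of
\[
\Big(\lambda_0+z^2-\tfrac3{16}m(m-2)-\tfrac14\nu(\nu+1)\Big)\int_0^1\chi(y)\,\mathsf P_\nu(\cosh y)\sinh y\,dy.
\]
The first factor is a polynomial with leading term $5z^2$. The second is entire in $\nu$ and positive at $\nu=0$. Both have only isolated zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Suppose the theorem fails for our $f$, and let $\cO$ be as in Proposition~\ref{prop:upper}. Choose $z_0\in\cO$ with $\re\beta>\frac52$ and $c_3(z_0)\ne0$. For this $\beta$ choose $\eta\in C_c^\infty(1,2)$ with $\int\eta(r)r^{1/2-\beta}dr\ne0$. For small $h>0$ consider the class function $\eta_h=\eta(h^{-1}\cos\gamma)$ on $K$. Its coefficients satisfy, for every $j$,
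\[
\hat\eta_h(\ell)=\frac2\pi\int_0^\pi\eta_h\sin\big((\ell+\tfrac12)\gamma\big)\sin\tfrac\gamma2\,d\gamma=O\big(h(1+h\ell)^{-j}\big).
\]
By \eqref{eq:Xi}, for $\im z<m/4$,
\[
\sum_\ell\hat\eta_h(\ell)F_\ell(z)=\frac{2c_1}\pi\int_0^{\pi/2}\eta_h\,\Theta(\gamma)\sin^2\tfrac\gamma2\,d\gamma.
\]
By Propositions~\ref{prop:upper} and~\ref{prop:lower} both sides are holomorphic on $\cO$, so they agree at $z_0$. There the left side is $O(h^{-1}\log^2h)$. The modulus of the right side is at least a positive multiple of $h^{3/2-\re\beta}|\log h|^{-3/2}$. Since $\re\beta>\frac52$, this is impossible as $h\to0$.
\end{proof}

\begin{rem}\label{rem:green}
The proof shows that, for $t$ outside a meagre set, every polygon $\cO$ as above contains a pole of some $\Pi_\ell R$. The leading coefficient at such a pole has a smooth nonzero kernel which solves the eigenvalue equation in each variable. By unique continuation, the pole therefore occurs in $\Pi_\ell R(z)\delta_p$ for an open dense set of $p\in M$. There are countably many poles, so for generic $p$ the conclusion of Theorem~\ref{thm:fail} holds for the Green function $R(z)\delta_p$. The group $G$ acts smoothly on $\olM$ \cite{Os}. Moving $p$ to $o$, we obtain a non-invariant metric of order $m$ for which $R(z)\delta_o$ does not continue to $S$.
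\end{rem}

\section{Further questions}

Proposition~\ref{prop:lower} suggests that $F_\ell$ has size $\ell^{2\im z-m-1/2}$ up to logarithms. We therefore expect the natural boundary in our example to be the line $\im z=\frac m2+\frac14$, but we have not proved this. The mechanism requires a root which is not a multiple of a simple root. It should thus operate on every irreducible space of rank at least two, and not on products of rank one spaces.

We also leave open whether the resolvent on a fixed $K$-type can be continued across the ray $i[0,\infty)$, away from a discrete set. This is possible in rank one \cite{MM,Gu}, and for the exact metric on $\SL(3)/\SO(3)$ \cite{HPP}. The scaling of \S4 degenerates on that ray.

\end{document}
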